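\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\title{Automorphisms of Chow quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the normalized Chow quotient of a complete flag variety $G/B$ by a maximal torus determines the simple group $G$ and that, outside types $A_1$ and $A_2$, its automorphism group is that of the root system. We also find all the contractions onto curves of the Chow quotient of any variety $G/P$.
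\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Taking the quotient of a variety by a group discards information, and one would like to know how much of it survives. The question is especially natural for the Chow quotient, which involves no choice of linearization. The basic example is due to Kapranov \cite{Kap}, who identified the Chow quotient of $\Gr(2,n)$ by a maximal torus with $\overline M_{0,n}$. Bruno and Mella \cite{BM} proved that, for $n\geq5$, this space has no automorphisms other than those given by the Weyl group $S_n$.

Barban, Occhetta and Sol\'a Conde \cite{BOS} proposed to study in the same way the normalized Chow quotient $X$ of a complete flag variety $G/B$, which dominates the quotients of all the varieties $G/P$. For the flags of $\C^4$ they showed that $X$ is a weak Fano threefold with an action of the octahedral group. Bianco and Sol\'a Conde \cite{BS} showed that in type $B_2$ it is a singular quartic del Pezzo surface, whose automorphism group is the Weyl group. Birational models of $X$ are constructed for every $G$ in \cite{OS,BBS}, but no explicit description of $X$ is available in general. Our main result says that $X$ nevertheless retains exactly the root system and its symmetries.

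\begin{theorem}\label{thm:main}
Let $G$ be a complex simple group of adjoint type, with root system $\Phi$, and let $X$ be the normalized Chow quotient of $G/B$ by a maximal torus.
\begin{enumerate}
\item If $G$ is not of type $A_1$ or $A_2$, the natural homomorphism $\Aut(\Phi)\to\Aut(X)$ is an isomorphism.
\item The variety $X$ determines $G$ up to isomorphism.
\end{enumerate}
\end{theorem}

In types $A_1$ and $A_2$ the quotient is a point and a line. The case $B_2$ of (1) is the result of \cite{BS}, which we quote. For partial flag varieties the theorem fails, since Chow quotients of quadrics are projective spaces \cite{OS}.

As in \cite{BM}, we first find the morphisms onto curves. This can be done for every parabolic subgroup.

\begin{theorem}\label{thm:pencils}
Let $G$ be simple and let $P\subset G$ be a parabolic subgroup. The contractions of the normalized Chow quotient of $G/P$ onto curves are exactly the maps obtained as follows. Project $G/P$ onto some $G/Q$, with $Q\supseteq P$. Project $G/Q$ linearly onto the subvariety defined by a face of its weight polytope, of one of the types
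\[
A_2(1,2)=\Fl(\C^3),\qquad A_3(2)=\Gr(2,4),\qquad B_2(1)=Q^3,\qquad C_2(1)=\PP^3.
\]
Then take the quotient of this subvariety by the torus.
\end{theorem}

For $\Gr(2,n)$ one recovers from this that the contractions of $\overline M_{0,n}$ onto curves are forgetful maps \cite{BM}. For the complete flags of $\C^n$ one gets $2^{n-3}\binom n3+2^{n-4}\binom n4$ contractions; when $n=4$ they are the nine found in \cite[\S8.2]{BOS}.

The main new tool is a quadratic form on the equivariant Picard group of $G/B$, reminiscent of the Dolgachev--Mukai pairing on blowups of projective spaces. Invariant divisors which become disjoint in $X$ are orthogonal for this form, and on movable classes the form is a sum of nonnegative terms. This forces a pencil to come from a face, and requires no knowledge of the singularities or of the nef cone of $X$.

\medskip
\noindent{\bf Outline.}
Section \ref{sec:prelim} contains background material. In Section \ref{sec:div} we compare divisors on $G/B$ and on $X$, and introduce the quadratic form. Theorem \ref{thm:pencils} is proved in Section \ref{sec:pencils}. In Sections \ref{sec:cross} and \ref{sec:lines} we show that, in rank at least three, the special fibers and the types of the pencils are intrinsic to $X$. In Section \ref{sec:aut} we lift automorphisms of $X$ to $G/B$ and prove Theorem \ref{thm:main}. The group $G_2$, for which there are no pencils, is treated there separately.

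\section{Preliminaries}\label{sec:prelim}

\subsection{Torus actions and their quotients}

All varieties are complex. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. A \emph{pencil} is a contraction onto a curve, taken up to isomorphisms of the target.

Let a torus $H$ act on a smooth projective variety $Z$. The \emph{normalized Chow quotient} $\mathcal CZ$ is the normalization of the closure, in the Chow variety of $Z$, of the family of general orbit closures.

\begin{theorem}[{\cite[Theorem 0.4.3]{Kap}, \cite[Corollaries 2.6, 2.7]{BHK}}]\label{thm:limit}
Let $L$ be a linearized ample line bundle on $Z$. For every rational point $\mu$ of its weight polytope, the map from $Z$ to the GIT quotient $\Proj\bigoplus_m\HH^0(Z,mL)_{m\mu}$ factors through a morphism defined on $\mathcal CZ$. Finitely many quotients occur, and the morphism from $\mathcal CZ$ to their product is finite.
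\end{theorem}

A projection $G/B\to G/P$ induces a contraction of normalized Chow quotients \cite[\S8.3]{BOS}. Hence, for $Z=G/B$, the first assertion holds for every nef $L$.

\subsection{The complete flag variety}

\begin{setup}
Let $G$ be simple and adjoint of rank $n$, and let $H\subset B\subset G$ be a maximal torus and a Borel subgroup. We set $F=G/B$ and $X=\mathcal CF$, and denote by $\varphi:F\dashrightarrow X$ the quotient map.
\end{setup}

We use the following notation.
\begin{itemize}
\item $\cD$ is the Dynkin diagram, and $i\sim j$ means that the nodes $i,j$ are adjacent. The simple roots, fundamental weights and simple reflections are $\alpha_k,\omega_k,s_k$. We write weights as $\lambda=\sum\lambda_k\omega_k$, and set $\rho=\sum\omega_k$ and $d_k=(\alpha_k,\omega_k)=|\alpha_k|^2/2$.
\item $W$ is the Weyl group. For $J\subset\cD$, the corresponding subgroup and root subsystem are $W_J$ and $\Phi_J$.
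\item $S^u=\overline{B^-uB/B}$ is the Schubert variety of codimension $\ell(u)$.
\item $R=\bigoplus_\lambda\HH^0(F,L(\lambda))=\bigoplus_\lambda V(\lambda)^*$ is the Cox ring of $F$. It is factorial, and it is graded by $\Pic^H(F)=\{\xi=(\lambda,\mu)\mid\lambda-\mu\in\Z\Phi\}$, with $R_\xi=(V(\lambda)_\mu)^*$. The \emph{degree} of an invariant divisor is the degree of its equation.
\item $\Lambda_k=W\omega_k$ is the set of \emph{vertices of type $k$}, and $\Lambda=\bigsqcup\Lambda_k$. For $\gamma\in\Lambda_k$, the space of degree $\xi_\gamma=(\omega_k,\gamma)$ is spanned by a Pl\"ucker coordinate $p_\gamma$. Following \cite{BBS}, its divisor $D_\gamma$ is called \emph{fundamental}. The standard basis of $\Q^\Lambda$ is $\{e_\gamma\}$.
\end{itemize}

We have $D_{\omega_k}=S^{s_k}$. The Bruhat decomposition gives the set-theoretic equalities
\begin{equation}\label{eq:int}
D_{\omega_i}\cap D_{\omega_j}=S^{s_is_j}\cup S^{s_js_i}\quad(i\ne j),\qquad
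D_{\omega_j}\cap D_{s_j\omega_j}=\bigcup_{i\sim j}S^{s_is_j}.
\end{equation}
Since $\Aut(F)=\Aut(G)$ by \cite{Dem}, the normalizer of $H$ in $\Aut(F)$, modulo $H$, is $\Aut(\Phi)$. This gives the action of $\Aut(\Phi)$ on $X$.

\subsection{Faces}\label{ssec:faces}

For $J\subset\cD$, let $L_J$ be the Levi subgroup and let $F_J=L_JB/B$ be its flag variety. The translates of $F_J$ by $W$ are the \emph{faces with diagram $J$}. The vertices of $F_J$ are the elements of $W_J\omega_k$, for $k\in J$. The opposite parabolic subgroup gives an open set $U_J=P_J^-B/B$ with a projection $U_J\to F_J$. If $\lambda-\mu\in\Z\Phi_J$, then $V(\lambda)_\mu$ lies in the $L_J$-module generated by the highest weight vector. In this case the projection identifies $R_{(\lambda,\mu)}$ with the analogous space for $F_J$.

\section{Divisors on the flag variety and on its quotient}\label{sec:div}

In this section we locate the indeterminacy of $\varphi$ inside the set
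\[
\Sigma=\bigcup_{w\in W,\ i\sim j}wS^{s_is_j},
\]
and derive a numerical condition for two divisors to be disjoint in $X$. By \eqref{eq:int}, every point of $\Sigma$ lies on fundamental divisors of two different types.

\subsection{Unstable loci}

The next statement is a standard form of the Hilbert--Mumford criterion; compare \cite{Zh,BBS}.

\begin{lemma}\label{lem:HM}
Let $\xi=(\lambda,\mu)$, with $\lambda$ dominant. The unstable locus of $\xi$ is the union of the varieties $wS^u$ such that $(u\lambda,\omega_k)<(\mu,w\omega_k)$ for some $k$. It is the common zero locus of the monomials in the $p_\gamma$ whose degree is a positive multiple of $\xi$. For $\lambda$ regular, the nonstable locus is obtained by replacing $<$ with $\le$.
\end{lemma}

\begin{proof}
Let $z\in wB^-uB/B$, and let $w^{-1}\nu$ be dominant. The maximum of $(\cdot,\nu)$ on the weights of $z$ in $V(\lambda)$ is $(wu\lambda,\nu)$, which is linear in $\nu$ and in $\lambda$. So the weight polytope of $z$ is cut out by the inequalities with $\nu=w\omega_k$, and it equals $\sum_k\lambda_k\conv\{\gamma\in\Lambda_k\mid p_\gamma(z)\neq0\}$. The point $z$ is semistable when $\mu$ lies in this polytope, and stable when $\mu$ lies in its interior.
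\end{proof}

We call $\xi$ \emph{movable} if $\lambda$ is dominant and $(\mu,w\omega_k)\le(s_k\lambda,\omega_k)$ for all $w,k$. By Lemma \ref{lem:HM}, this holds whenever no $p_\gamma$ divides all the elements of $R_\xi$.

\begin{proposition}\label{prop:open}
The map $\varphi$ is regular on $F\setminus\Sigma$. If $G$ is not of type $A_1$ or $A_2$, then $\varphi$ is a geometric quotient of $F\setminus\Sigma$ onto an open set $X^\circ\subset X$, and $H$ acts freely outside a subset of codimension two.
\end{proposition}

\begin{proof}
The number $(u\lambda,\omega_k)$ depends only on the coset $W_{\cD\setminus k}u$. The shortest element of this coset is $e$, or $s_k$, or begins with $s_ks_j$ for some $j\sim k$. So the unstable locus of a movable class lies in $\Sigma$.

Each GIT quotient is given by a linear system $R_\xi$ with $R_{m\xi}=R_\xi^m$ for all $m$. Its fixed divisor is a monomial in the $p_\gamma$. Dividing by it, we get a system $R_{\xi'}$ with $\xi'$ movable and $R_{m\xi'}=R_{\xi'}^m$, whose base locus therefore lies in $\Sigma$. The first assertion follows from Theorem \ref{thm:limit} and the normality of $F$.

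Outside types $A_1,A_2$, the coefficient of each $\alpha_k$ in $\rho$ is larger than $1$, that is, $(s_k\rho,\omega_k)>0$. Hence $F\setminus\Sigma$ is stable for $(\rho,0)$. The birational morphism from $X$ to this GIT quotient has a section over $(F\setminus\Sigma)/H$, so it is an isomorphism there. Finally, an element $h\neq1$ of $H$ is nontrivial on at least two positive roots, so its fixed locus has codimension at least two.
\end{proof}

\subsection{Boundary divisors}\label{ssec:bdry}

Assume here that $G$ is not of type $A_1$ or $A_2$. The prime divisors of $X$ which meet $X^\circ$ correspond to the invariant prime divisors of $F$, with the same orders of vanishing, and we denote them by the same letters.

\begin{definition}
A prime divisor of $X$ is \emph{exceptional} if it does not meet $X^\circ$. It is a \emph{boundary divisor} if it is exceptional or fundamental.
\end{definition}

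A function on a set of vertices is called \emph{affine}, with slope $\eta$, if it has the form $\gamma\mapsto(\gamma,\eta)+c_k$, where $k$ is the type of $\gamma$.

Let $E\subset X$ be a prime divisor, and extend $\ord_E$ to an algebraic closure $\mathbb K$ of $\C(X)$. Choose $x\in F(\mathbb K)$ over the generic point of $X$, and trivialize the bundles $L(\omega_k)$ at $x$. We define $v_E\in\Q^\Lambda$ by $v_E(\gamma)=\ord_E p_\gamma(x)$. By changing these choices one can add to $v_E$ any rational affine function.

\begin{lemma}\label{lem:val}
Let $E$ be a boundary divisor. Then $v_E$ is not affine. If it is affine on $\Lambda\setminus\Lambda_i$, then $E$ is fundamental of type $i$. If it is a positive multiple of $e_\gamma$ modulo affine functions, then $E=D_\gamma$.
\end{lemma}

\begin{proof}
Let $z$ be the specialization of $x$. For $\gamma\in\Lambda_k$ we have $p_\gamma(z)\ne0$ if and only if $v_E|_{\Lambda_k}$ attains its minimum at $\gamma$. In each case we may assume that $v_E$ vanishes on the vertices of all types but one, so $z\notin\Sigma$. Then $E$ meets $X^\circ$, hence it is a fundamental divisor containing $z$. The three assertions follow.
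\end{proof}

\subsection{A quadratic form}

For $\xi=(\lambda,\mu)$ and $\xi'=(\lambda',\mu')$ we set
\[
q(\xi,\xi')=(\lambda,\lambda')-\sum_kd_k\lambda_k\lambda'_k-(\mu,\mu').
\]

\begin{proposition}\label{prop:q}
Let $D,D'\subset F$ be effective invariant divisors of degrees $\xi,\xi'$, with $D\cap D'\subset\Sigma$. Then $q(\xi,\xi')=0$, and $\lambda_i\lambda'_j=0$ for all distinct nonadjacent nodes $i,j$.
\end{proposition}

\begin{proof}
By Borel's presentation, $\HH^4_H(F,\R)$ is the quotient of $\operatorname{Sym}^2\Pic^H(F)_\R$ by the element $\sum_a\big((\epsilon_a,0)^2-(0,\epsilon_a)^2\big)$, where $\{\epsilon_a\}$ is an orthonormal basis of the weight space. The value of $q$ on this element is
\[
n-\sum_kd_k|\alpha_k^\vee|^2+n=0.
\]
So $q$ defines a $W$-invariant linear form on $\HH^4_H(F,\R)$. For $i\sim j$, let $x_{ij}$ be its value on the class of $S^{s_is_j}$.

Directly from the definition, $q(\xi_{\omega_i},\xi_{\omega_j})=0$ for $i\neq j$, and $q(\xi_{\omega_j},\xi_{s_j\omega_j})=0$. By \eqref{eq:int}, for every edge of $\cD$ a positive combination of $x_{ij}$ and $x_{ji}$ vanishes, and for every node $j$ a positive combination of the $x_{ij}$, $i\sim j$, vanishes. If $j$ is a leaf, this gives $x_{ij}=x_{ji}=0$. Since $\cD$ is a tree, removing leaves one at a time shows that all the $x_{ij}$ vanish.

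The class $\xi\xi'$ is a combination of translates of the classes of the $S^{s_is_j}$ with $i\sim j$, so $q(\xi,\xi')=0$. For the same reason it has degree zero on the face $\PP^1\times\PP^1$ given by two nonadjacent nodes $i,j$. This degree is $\lambda_i\lambda'_j+\lambda_j\lambda'_i$.
\end{proof}

Writing $\lambda-\mu=\sum c_k\alpha_k$ and $\lambda'-\mu'=\sum c'_k\alpha_k$, we have
\begin{equation}\label{eq:pos}
q(\xi,\xi')=\sum_kd_k\big(\lambda'_k(c_k-\lambda_k)+\mu_kc'_k\big).
\end{equation}
If $\xi$ is movable, then $c_k\ge\lambda_k\geq 0$. So every term of \eqref{eq:pos} is nonnegative when $\xi,\xi'$ are movable and $\mu$ is dominant.

\section{Pencils on the Chow quotient}\label{sec:pencils}

In this section we prove Theorem \ref{thm:pencils}. The quadratic form reduces the problem to faces which are quadrics or projective spaces, and two lemmas exclude those of large dimension.

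\subsection{The standard pencils}

Take $J$ and $\lambda$ as in the table below, and let $\mu$ be the barycenter of $W_J\lambda$. The coordinates of a face are given their usual names.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|l|}\hline
\text{Kind}&J&\lambda&\text{Monomials of degree }(\lambda,\mu)\\\hline\hline
\text{hexagonal}&A_2=\{i,j\}&\omega_i+\omega_j&p_1p_{23},\ p_2p_{13},\ p_3p_{12}\\\hline
\text{octahedral}&A_3=\{h,i,j\}&2\omega_i,\ h\sim i\sim j&p_{12}p_{34},\ p_{13}p_{24},\ p_{14}p_{23}\\\hline
\text{long square}&B_2&2\omega_i,\ \alpha_i\text{ long}&p_1p_{\bar1},\ p_2p_{\bar2}\\\hline
\text{short square}&B_2&2\omega_i,\ \alpha_i\text{ short}&p_1p_{\bar1},\ p_2p_{\bar2}\\\hline
\end{array}
\]
In the first two rows the monomials satisfy a Pl\"ucker relation. In the third, $p_1p_{\bar1}+p_2p_{\bar2}+x_0^2=0$ is the equation of $Q^3$. In all cases $R_\xi$ has dimension two and generates $\bigoplus_mR_{m\xi}$. By Theorem \ref{thm:limit}, it defines a morphism $X\to\PP^1$.

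By Section \ref{ssec:faces}, an element of $R_\xi$ which is not prime is a product of two coordinates of the face. So it is one of the listed monomials, or $x_0^2$. In particular the morphism is a pencil.

These pencils and their translates by $W$ are called \emph{standard}. The \emph{support} of a standard pencil is the support of $\lambda$, and its \emph{type} is its $W$-orbit. We denote hexagonal types by $(i,j)$ and octahedral types by $(h,i,j)$.

\subsection{Restriction to faces}

\begin{lemma}\label{lem:section}
Let $J$ be connected, and let $f$ be an invariant rational function on $F_J$ whose pullback to $U_J$ defines a morphism $X\to\PP^1$. Then $f$ defines a morphism $\mathcal CF_J\to\PP^1$.
\end{lemma}

\begin{proof}
We use leading terms along a flag of subvarieties, as in \cite{Ok}. Let $\mathfrak n^-$ be the nilradical of $P_J^-$. The exponential map gives $U_J\simeq L_J\times^{B\cap L_J}\mathfrak n^-$. A complete flag of $(B\cap L_J)$-submodules of $\mathfrak n^-$ yields a chain of smooth $L_J$-stable subvarieties from $F_J$ to $U_J$, each a divisor in the next. Restricting $\varphi$ step by step, we get an invariant rational map $\sigma:F_J\dashrightarrow X$ whose composition with the given morphism is $f$. It is enough to show that $\sigma$ is regular on $\mathcal CF_J$. By Theorem \ref{thm:limit}, this can be checked after composing with the map given by a system $R_\xi$ such that $R_{m\xi}=R_\xi^m$ for all $m$.

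Filter $\HH^0(F,L(\lambda))$ by the lexicographic order of vanishing along the chain. Each graded piece embeds equivariantly in the space of sections of a line bundle on $F_J$. By the Borel--Weil theorem, a nonzero piece is the whole space. So the leading terms of the elements of $R_\xi$ of lowest order form a complete weight space $\HH^0(F_J,L')_\mu$, and this space defines our composition. The same argument for $R_{m\xi}=R_\xi^m$ shows that it generates $\HH^0(F_J,mL')_{m\mu}$. Thus the composition is a GIT quotient map of $F_J$, and is regular on $\mathcal CF_J$.
\end{proof}

Let $G$ be of type $B_m$, $C_m$ or $D_m$, and let $Z$ be the variety of isotropic lines in the standard representation. The functions $y_a=p_ap_{\bar a}$, $1\le a\le m$, define a map from $Z$ to a projective space $\PP$, which is flat on the affine cones. We have $\PP=\PP^{m-1}$ in types $B_m,C_m$, and $\PP=\{\sum y_a=0\}=\PP^{m-2}$ in type $D_m$.

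\begin{lemma}\label{lem:large}
If $\dim\PP\ge2$, no nonconstant rational function $f$ on $\PP$ defines a morphism $X\to\PP^1$.
\end{lemma}

\begin{proof}
Assume that $f$ does. Its base locus has codimension two, and its inverse image in $F$ lies in $\Sigma$. The components of $\Sigma$ which are pulled back from $Z$ are the translates of $S^{s_2s_1}=\{p_1=p_2=0\}$. So we may assume that the base locus contains $\{y_1=y_2=0\}$. Let $o$ be a general point of this space.

For all but finitely many $c\in\C$ there is an arc $y(t)$ through $o$, contained in $\{f=c\}$ and not in $\{y_1y_2=0\}$. The rational number $\ord y_1/\ord y_2$ takes the same value $a$ for infinitely many $c$, and we keep only these $c$. After reparametrizing, and possibly exchanging indices, $\ord y_2=1$ and $\ord y_1=a\ge1$. Fix an irrational $b\in(0,1)$. For small $t>0$, lift the arcs to $Z$ by
\[
p_2=t^b,\qquad p_{\bar2}=t^{-b}y_2(t),\qquad p_k=y_k(t),\quad p_{\bar k}=1\quad(k\ne2).
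\]
In type $B_m$ we use the same branch of $x_0$ for all $c$. These paths have a common limit $x\in Z$, at which only $p_1,p_2,p_{\bar2}$ vanish. Lift them to $F$ by a local section through a general point $z$ over $x$.

The image in $Z$ of $F\setminus D_{w\omega_k}$ is the set where some coordinate indexed by $wW_{\cD\setminus k}\omega_1$ is nonzero. Hence the only $p_\gamma$ vanishing at $z$ are $p_1,p_2,p_{\bar2},p_{12},p_{1\bar2}$. If $x'$ is a second vector of the flag, then $p_{12}=p_1x'_2-p_2x'_1$, and similarly for $p_{1\bar2}$. So $p_{12}/p_2$ and $p_{1\bar2}/p_{\bar2}$ tend to $-x'_1(z)\neq0$. Every monomial in the $p_\gamma$ is therefore of the form $p_1^{n_1}p_2^{n_2}p_{\bar2}^{n_3}$ times a function whose limit is nonzero and independent of $c$. Its order is $n_1a+n_2b+n_3(1-b)$.

Suppose that $n_2n_3\ne0$. Replacing one index $2$ by $3$, and one index $\bar2$ by $\bar3$, gives a monomial of the same degree and smaller order. So the monomials of a given degree and of minimal order have $n_2n_3=0$. As $b$ is irrational, they all have the same exponents $n_1,n_2,n_3$. The map defined by the monomials of that degree thus has the same limit along all our paths.

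By Theorem \ref{thm:limit} and Lemma \ref{lem:HM}, finitely many of these maps give a finite morphism on $X$. So the paths accumulate at only finitely many points of $X$. This is absurd, since $f=c$ along the path labeled by $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pencils}}

A pencil on the quotient of $G/P$ pulls back to a pencil on $X$. A standard pencil comes from $G/P$ exactly when $L(\lambda)$ does. So it is enough to show that every pencil $f$ on $X$ is standard.

Since $X$ is unirational, the target is $\PP^1$. Write $f\circ\varphi=(a:b)$ with $a,b\in R$ coprime. They have the same degree $\xi=(\lambda,\mu)$, which is movable, and their common zeros lie in $\Sigma$. We may assume that $\mu$ is dominant. Write $\lambda-\mu=\sum c_k\alpha_k$ and $J=\{k\mid c_k>0\}$. By Proposition \ref{prop:q} and \eqref{eq:pos}, the support of $\lambda$ is a node or an edge, and
\[
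c_k=\lambda_k\ \text{ if }\lambda_k>0,\qquad\mu_k=0\ \text{ if }k\in J.
\]
In particular $\lambda_k=\sum_lc_l\langle\alpha_l,\alpha_k^\vee\rangle$ for $k\in J$. Since Cartan matrices are invertible, every component of $J$ meets the support of $\lambda$, so $J$ is connected. By Section \ref{ssec:faces}, $a$ and $b$ are sections on $F_J$, invariant under the maximal torus of $[L_J,L_J]$.

Suppose that the support is an edge $\{i,j\}$. The equation for $k=i$ becomes
\[
\lambda_i=\sum_{l\sim i}c_l\,|\langle\alpha_l,\alpha_i^\vee\rangle|\ \ge\ \lambda_j,
\]
and symmetrically for $k=j$. Equality holds in both, so $J=\{i,j\}$ has type $A_2$ and $\lambda_i=\lambda_j$. Then $f$ factors through a hexagonal pencil. It equals this pencil, because its fibers are connected.

Suppose that the support is a node $i$. Then the $i$-th diagonal entry of the inverse of the Cartan matrix of $J$ is $1$. These entries are $i(m+1-i)/(m+1)$ in type $A_m$. In types $B_m,C_m$ they are $1,\dots,m-1,m/2$, and in type $D_m$ they are $1,\dots,m-2,m/4,m/4$. In the exceptional types they are larger than $1$. So, up to isomorphism, $i$ is the first node of $B_m$, $C_m$ or $D_m$, where $D_3=A_3$.

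The invariants are then forms in the $y_a$, possibly multiplied by $x_0$ in type $B_m$. Hence $f$ is a function on $\PP$. By Lemmas \ref{lem:section} and \ref{lem:large}, $\dim\PP=1$. So $J$ has type $B_2$ or $A_3$, and $f$ is a square or an octahedral pencil. \qed

\section{Cross-ratios}\label{sec:cross}

In this section and in the next one we assume that $n\ge3$. We show here that the boundary of $X$ can be recovered from the pencils.

\begin{definition}
A fiber of a pencil is \emph{special} if it is given by a monomial $p_\gamma p_\delta$; we call $\gamma,\delta$ its vertices. A \emph{cross-ratio} is the quotient $p_\gamma p_\delta/p_{\gamma'}p_{\delta'}$ of two such monomials of the same pencil, up to scalars.
\end{definition}

We identify a cross-ratio with the vector $u=e_\gamma+e_\delta-e_{\gamma'}-e_{\delta'}$, so that $\ord_E(u)=u\cdot v_E$. A function $v$ is \emph{flat} on a pencil if $u\cdot v=0$ for all its cross-ratios $u$.

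\subsection{Cross-ratios and boundary divisors}

We will test functions on two-dimensional faces, as is done for valuated flag matroids in \cite{JLLO}.

\begin{lemma}\label{lem:octagon}
If $v_E$ is flat on the two pencils of a face of type $B_2$, then it is affine on the vertices of that face.
\end{lemma}

\begin{proof}
The function is affine on each of the two squares, and we may assume that it is constant on the first. Project the point $x$ of Section \ref{ssec:bdry} to the face, and specialize it. If $v_E$ is not constant on the second square, two adjacent coordinates of that square vanish at the resulting point. By \eqref{eq:int}, so does a coordinate of the first square, a contradiction.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $I=\cD$, or let $\cD$ be a path and let $\cD\setminus I$ be a segment of type $A$ at one of its ends. Let $v$ be flat on the pencils supported in $I$, and affine on the faces of type $B_2$ with diagram in $I$. Then $v$ is affine on $\bigcup_{k\in I}\Lambda_k$.
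\end{lemma}

\begin{proof}
Set $\rho_I=\sum_{k\in I}\omega_k$. The polytope $\conv(W\rho_I)$ has $n$ edges at each vertex, so it is simple. Consider the function $w\rho_I\mapsto\sum_{k\in I}v(w\omega_k)$. It is automatically affine on triangles, and on the parallelograms given by two nonadjacent nodes. By hypothesis it is affine on the remaining two-dimensional faces. So the affine function which interpolates it at a vertex and at its $n$ neighbors does not change along edges. If $\eta$ is its slope, then $v(w\omega_k)-v(ws_k\omega_k)=(w\alpha_k,\eta)$ for all $w\in W$ and $k\in I$.
\end{proof}

\begin{proposition}\label{prop:detect}
The boundary divisors are the components of the special fibers. If every cross-ratio has the same order along a prime divisor $E$ as along $D_\gamma$, then $E=D_\gamma$.
\end{proposition}

\begin{proof}
Components of special fibers are clearly boundary divisors. Let $v'$ be $0$ or $e_\gamma$, and assume that $v_E-v'$ is flat on all pencils. By Lemma \ref{lem:val}, it is enough to prove that $v_E-v'$ is affine. If $\cD$ is simply laced, this is Lemma \ref{lem:affine}.

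Otherwise we apply that lemma to the long nodes and to the short nodes, and get two slopes $\eta,\eta'$. By Lemma \ref{lem:octagon}, $\eta-\eta'$ is orthogonal to the roots of any face of type $B_2$ not containing $\gamma$. Since $n\geq3$, such a face and its opposite have no common vertex, so one of them avoids $\gamma$. The roots of these faces span the weight space, hence $\eta=\eta'$.
\end{proof}

\subsection{Relations among cross-ratios}\label{ssec:belt}

Consider a face whose diagram $J$ is connected of rank three, and the polytope $\conv(W_J\rho)$. To an oriented edge $(w\rho,ws_k\rho)$ we associate the vector $e_{w\omega_k}-e_{ws_k\omega_k}$. For two opposite edges of a facet, with the same orientation, the difference of these vectors is zero if the facet is a parallelogram. It is a cross-ratio if the facet is a hexagon or an octagon.

The facets parallel to a given root form a closed belt. So the corresponding cross-ratios, which belong to distinct pencils, add up to zero. Every hexagonal or square cross-ratio occurs in such a relation. For the octahedral ones we have
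\begin{equation}\label{eq:triple}
\frac{p_{13}p_{24}}{p_{23}p_{14}}\cdot\frac{p_1p_{23}}{p_2p_{13}}\cdot\frac{p_2p_{14}}{p_1p_{24}}=1.
\end{equation}

\begin{proposition}\label{prop:intrinsic}
An isomorphism between the quotients of two complete flag varieties of rank at least three preserves special fibers, boundary divisors, cross-ratios, long square pencils and short square pencils.
\end{proposition}

\begin{proof}
We claim that a fiber is special if and only if each of its components lies in a fiber of another pencil. Along a component of a special fiber some cross-ratio has nonzero order. By the relations above, so does a cross-ratio of another pencil. A fiber which is not special has a component defined by $x_0$, or by a prime element of $R_\xi$. The degree of this component determines the pencil. This proves the claim.

So special fibers are preserved, and with them boundary divisors and cross-ratios. The square pencils are those with two special fibers. Among them, the long ones are those with a multiple fiber which is not special.
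\end{proof}

\begin{remark}\label{rem:tied}
In a face of type $B_3$ or $C_3$, the belt through a hexagon gives a relation among four hexagonal cross-ratios and two square ones. It is minimal, since the six edge vectors involved have disjoint supports. On the other hand, a minimal relation cannot involve both pencils supported on long nodes and pencils supported on short nodes. So, when $\cD$ has a double edge, isomorphisms preserve the set of hexagonal pencils supported on long nodes.
\end{remark}

\section{The incidence geometry of the pencils}\label{sec:lines}

The goal of this section is to show that automorphisms of $X$ respect the types of the pencils. We use the three-term relations among cross-ratios.

\subsection{Points and lines}

By a \emph{point} we mean a hexagonal or octahedral pencil. A \emph{line} is a set of five points of one of the following forms.
\begin{itemize}
\item In a face with diagram $A_4=(h,i,j,k)$, the five pencils of type $(h,i,j)$. They are the pencils of $\Gr(2,5)$.
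\item In a face with diagram $A_3=(h,i,j)$, the octahedral pencil and the four pencils of type $(h,i)$. We call these lines \emph{mixed}. Setting $p_{0a}=p_a$, their points are again the pencils of $\Gr(2,5)$.
\end{itemize}
Thus the points of a line correspond to the five ways of omitting an index, and their special fibers to the pairings of the other four. Two points of a line determine its face and its support, so they determine the line.

\begin{lemma}\label{lem:root}
Let $i\notin K\subset\cD$ and $\beta\in W_K\alpha_i$. Assume that $\zeta=\beta-\alpha_i$ is a root of the same length as $\alpha_i$. Then an element of $W_K$ fixing $\alpha_i$ sends $\zeta$ to a simple root $\alpha_k$, with $k$ joined to $i$ by a simple edge.
\end{lemma}

\begin{proof}
The root $\zeta$ is positive, supported in $K$, and satisfies $\langle\zeta,\alpha_i^\vee\rangle=-1$. So exactly one neighbor $k$ of $i$ occurs in it, with coefficient $1$, and $|\alpha_k|\le|\alpha_i|$. Using reflections fixing $\alpha_i$, we may assume that $(\zeta,\alpha_l)\le0$ for all $l\in K$ not adjacent to $i$. Then $|\zeta|^2\le(\zeta,\alpha_k)$, which forces $\zeta=\alpha_k$.
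\end{proof}

\begin{lemma}\label{lem:lines}
Three distinct points have cross-ratios with zero sum if and only if they are collinear. An automorphism of $X$ sends lines to lines, and its action on the special fibers of a line is determined by its action on the five points.
\end{lemma}

\begin{proof}
Three collinear points satisfy a relation of the form \eqref{eq:triple}. It is unique up to sign: if the points omit the indices $c,d,e$, the cross-ratio of the last one cannot involve $p_{cd}$, which would not cancel. Each special fiber is singled out in this way by a triple. So everything follows once we show that a relation $u_1+u_2+u_3=0$ forces collinearity.

Each vertex involved occurs in exactly two of the $u_r$, with opposite signs. So $u_1=a-b$, $u_2=b-c$, $u_3=c-a$, where $a,b,c$ have disjoint supports of size two, entries $\pm1$, and the same degree. If $a$ had two entries of the same sign, it would be a special fiber of two different pencils. Hence $a=e_{a^+}-e_{a^-}$, and similarly for $b$ and $c$. Since $\cD$ has no triangles, we may assume that $a^+$ and $c^+$ have the same type. They lie in different fibers of a pencil, so $a^+-c^+$ is a root, of the same length as the roots of the three faces. Up to $W$ there are three cases:
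\[
\begin{array}{lll}
(b^+,b^-)=(\omega_i,\omega_j),&u_1\text{ of type }(i,j),&a^+=\omega_i-\alpha_i-\alpha_j;\\
(b^+,b^-)=(\omega_i,s_i\omega_i),&u_1\text{ of type }(i,j),&a^+=\omega_j-\alpha_j;\\
(b^+,b^-)=(\omega_i,s_i\omega_i),&u_1\text{ of type }(h,i,j),&a^+=s_i\omega_i-\alpha_h-\alpha_j.
\end{array}
\]
Let $W_K$ be the stabilizer of $(b^+,b^-)$. It is transitive on the cross-ratios of the form $a-b$ of a given type. In the first two cases $u_2$ has the type of $u_1$. This also holds in the third case, for otherwise $a^+-c^+$ would have coefficients of both signs. So $c^+\in W_Ka^+$.

The simple roots subtracted in the last column are moved by different components of $K$. Since roots have connected support, only one of them changes in passing from $a^+$ to $c^+$. By Lemma \ref{lem:root} we may assume that $c=s_ka$, with $k$ joined by a simple edge to an end of the diagram $J$ of $u_1$. All six vertices then lie in the face $F_{J\cup k}$, and the three pencils lie on one of its lines.
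\end{proof}

\subsection{Types of pencils}

Let $t(f)$ be the number of lines through a point $f$. If $f$ has diagram $J$ and $\mu$ is dominant, its stabilizer is $W_J\times W_K$, where $K$ is the set of nodes neither in $J$ nor adjacent to it. Therefore
\begin{equation}\label{eq:t}
t(f)=\varepsilon+\sum_k\#(W_K\alpha_k).
\end{equation}
Here $k$ runs over the nodes outside $J$ such that $J\cup k$ is connected of type $A$, and $\varepsilon$ is $2$ for octahedral points and $0$ for hexagonal ones.

\begin{proposition}\label{prop:types}
Every automorphism $g$ of $X$, composed with a suitable diagram automorphism, preserves the type of every pencil.
\end{proposition}

\begin{proof}
{\bf Step 1:} $g$ preserves the set of octahedral points.

Call two points equivalent if a permutation of the points preserving the lines sends one to the other. On every line through it, a hexagonal point is equivalent to three other points. So it is enough to show that a point $f$ of type $(h,i,j)$ is not equivalent to the hexagonal points of one of its two mixed lines.

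Assume that $i$ has two neighbors. One of the two branches at $i$, say that of $h$, is a chain of $a$ nodes with simple edges, starting at $h$. In \eqref{eq:t}, this branch contributes $a$ for the type $(i,j)$ and $a-1$ for $f$. The other branch contributes equally to both. So the two values of $t$ differ by one.

Assume that $i$ has three neighbors $h,j,l$, on branches of lengths $a,b,c$. Then $t=n-2$ for the three hexagonal types containing $i$, and $t(f)=a+b=n-1-c$. This settles the case $c\geq2$. If $c=1$ and, say, $a\ge2$, all the points collinear with $f$ have $t=n-2$. But a point of type $(i,j)$ is collinear with a point of type $(l,i,j)$, which has $t=n-1-a$.

We are left with $D_4$, where $t=2$ for all points. We regard the points as the edges of a graph whose vertices are the lines. Label a line by the ordered pair of end nodes $(x,y)$ such that its points have types $(x,i)$ and $(x,i,y)$, and let $z$ be the third end node. An octahedral edge changes $(x,y)$ into $(y,x)$, and a hexagonal edge changes it into $(x,z)$. These are two distinct transpositions $\sigma,\tau\in S_3$. A line has only one octahedral point, and $\sigma\tau^3$ and $(\sigma\tau)^2$ are nontrivial. So no octahedral edge lies on a cycle of length four.

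Hexagonal edges do lie on such cycles. Indeed, the points of type $(x,i)$ are the triangles of the cross-polytope $\conv(\Lambda_x)$, the lines through them are its tetrahedra, and each edge of this polytope lies in four tetrahedra.

\smallskip
{\bf Step 2:} Conclusion.

The square types are preserved by Proposition \ref{prop:intrinsic}. An octahedral type is determined by the two hexagonal types collinear with it. It remains to consider hexagonal types.

Let $\cD$ be simply laced. Collinear hexagonal points have the same type. Conversely, the points of a given hexagonal type are connected by collinearity, because $W_K$ and the groups $W_{J\cup k}$ in \eqref{eq:t} generate $W$. So $g$ permutes the edges of $\cD$. It preserves their adjacency, which is detected by the octahedral points. Such a permutation is induced by an automorphism of the tree $\cD$.

In types $B_n$ and $C_n$, the type $(k,k+1)$ is distinguished by the value $t=2n-k-5$. In type $F_4$ we use Remark \ref{rem:tied}.
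\end{proof}

\section{Automorphisms of the Chow quotient}\label{sec:aut}

In this section we show that automorphisms of $X$ permute the fundamental divisors, and deduce Theorem \ref{thm:main}.

\subsection{Lifting automorphisms}

The next lemma rests on the fact that the Cox ring of $F$ is also the Cox ring of a geometric quotient; compare \cite[Theorem 1.1]{BBS}.

\begin{lemma}\label{lem:lift}
Let $G$ be of type other than $A_1,A_2$. Assume that $g\in\Aut(X)$ permutes the boundary divisors, and also permutes the $n$ sets $\{D_\gamma\mid\gamma\in\Lambda_k\}$. Then $g$ is induced by an element of $\Aut(\Phi)$.
\end{lemma}

\begin{proof}
Let $Y\subset X^\circ$ be the quotient of the locus where $H$ acts freely. By Proposition \ref{prop:open}, this locus has complement of codimension at least two in $F$. So $\Pic(Y)=\Pic^H(F)$ and $R$ is the Cox ring of $Y$. Since $g$ permutes the exceptional divisors, it is an automorphism of $Y$ in codimension one. It therefore induces an automorphism of $R$ which permutes the spaces $R_\xi$ through an automorphism of $\Pic^H(F)$.

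The classes $\xi_\gamma$ span $\Pic^H(F)_\Q$, so on the component $\lambda$ this automorphism acts by permuting the $\omega_k$. We obtain an automorphism of $F=\Proj\bigoplus_m\HH^0(F,L(m\rho))$ which normalizes $H$ and induces $g$.
\end{proof}

\subsection{Groups of rank at least three}

Here $n\ge3$, and $g\in\Aut(X)$ preserves the type of every pencil.

\begin{lemma}\label{lem:A3}
On the special fibers of the nine pencils of a face of type $A_3$, the automorphism $g$ acts as an element of $W$.
\end{lemma}

\begin{proof}
Let $J=(h,i,j)$ be the diagram of the face. The nine pencils form two mixed lines $\ell_h,\ell_j$ through an octahedral point $f$. Composing with elements of $W$, and then of $W_J=S_4$, we may assume that $g$ fixes the five points of $\ell_h$. By Lemma \ref{lem:lines}, it fixes their special fibers, and it acts on those of $\ell_j$ as some $\sigma\in S_4$. Since $\sigma$ fixes the special fibers of $f$, it lies in the Klein group.

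Suppose that $\sigma\ne1$. We may assume that it exchanges $\{1,2\}$ and $\{3,4\}$. The orders along $g(D_{12})$ of the cross-ratios of $\ell_h$ are given by $e_{12}$, and those of $\ell_j$ by $e_{34}$. On both lines these are the values given by $e_3+e_4+e_{34}$. By Theorem \ref{thm:limit}, the monomials
\[
(y_1:y_2:y_3:y_4)=(p_1p_{234}:p_2p_{134}:p_3p_{124}:p_4p_{123})
\]
define a morphism $X\to\PP^3$. By Lemma \ref{lem:affine} for $F_J$, their quotients lie in the span of the cross-ratios of the face. So this morphism sends $g(D_{12})$ into $\{y_3=y_4=0\}$. In the same way it sends $g(D_{34})$ into $\{y_1=y_2=0\}$. Hence $D_{12}$ and $D_{34}$ are disjoint in $X$. This contradicts Proposition \ref{prop:q}, since $q(\xi_{12},\xi_{34})=d_i\ne0$.
\end{proof}

\begin{proposition}\label{prop:fund}
For every node $i$, the automorphism $g$ permutes the divisors $D_\gamma$ with $\gamma\in\Lambda_i$.
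\end{proposition}

\begin{proof}
{\bf Case 1:} $\cD$ is simply laced, or it is $B_n$ or $C_n$ with $n\ge4$ and $i\le n-2$.

Consider the special fibers of hexagonal pencils which have a vertex of type $i$. Call two of them related if they have the same such vertex and lie in a common face of type $A_3$. We claim that each class of the equivalence relation so generated consists of all the fibers with a given vertex.

For $j\sim i$, let $T_j$ be the fiber with vertices $\omega_i$ and $\omega_j-\alpha_j-\alpha_i$. The $T_j$ are related to each other, and every fiber with vertex $\omega_i$ is a translate of one of them by $W_{\cD\setminus i}$. So we must show that each $s_k$, $k\ne i$, preserves their class. If $k\sim i$, then $s_k$ fixes $T_k$. Otherwise, by our hypothesis, there is a node $j\sim i$ not joined to $k$ by a double edge. Then $s_k$ either fixes $T_j$, or moves it within the face with diagram $(i,j,k)$. This proves the claim.

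By Lemma \ref{lem:A3}, $g$ preserves the relation, so it induces a permutation $\theta$ of $\Lambda_i$. By the same lemma, $\theta$ also describes the action of $g$ on the octahedral fibers with vertices of type $i$. No square pencil is supported on $i$. So $g(D_\gamma)$ and $D_{\theta\gamma}$ have the same multiplicity in every special fiber, and they coincide by Proposition \ref{prop:detect}.

\smallskip
{\bf Case 2:} $\cD$ has a double edge, and $i$ is an end node.

Let $E=g(D_\gamma)$. The function $v_E$ is flat on the pencils supported in $\cD\setminus i$. By Lemmas \ref{lem:octagon} and \ref{lem:affine}, it is affine on $\Lambda\setminus\Lambda_i$. We conclude by Lemma \ref{lem:val}.

\smallskip
{\bf Case 3:} $i$ lies on the double edge, and is not an end node.

Number the nodes so that $1,\dots,i$ is a chain with simple edges and $\{i,i+1\}$ is the double edge. The nodes $1,\dots,i-1$ are covered by the previous cases. The polytope $\conv(\Lambda_1)$ is a cross-polytope or a $24$-cell. For $k\le i$, we identify $\Lambda_k$ with the set of $k$-cliques of its graph. The special fibers of a pencil of type $(k,k+1)$ then have vertices
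\[
\{Sa,Sbc\},\qquad\{Sb,Sac\},\qquad\{Sc,Sab\},
\]
where $S$ is a $(k-1)$-clique and juxtaposition denotes union. The case $k=1$ shows that the permutation $\theta$ of $\Lambda_1$ given by $g$ is a graph automorphism. By induction on $k<i$, $g$ acts on all these fibers through $\theta$.

Fix $\gamma\in\Lambda_i$, and set $E=g(D_\gamma)$, $\delta=\theta\gamma$ and $v=v_E-e_\delta$. Then $v$ is flat on all the pencils, except possibly the square pencils supported on $i$. By Proposition \ref{prop:detect}, it is enough to show that it is flat on these too.

Consider a face with diagram $(i-1,i,i+1)$. Its vertices of type $i-1$ are the vertices $a\in\{\pm1,\pm2,\pm3\}$ of an octahedron, and those of type $i$ are the edges $ab$. The six squares of type $i$ are the sets $Q_a$ of edges through $a$. Let $m(\cdot)$ be the number of these squares on which a function is not flat. Thus $m(e_\delta)$ is $2$ if $\delta$ lies in the face, and $0$ otherwise. We claim that
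\begin{equation}\label{eq:m}
m(v)>0\quad\Longrightarrow\quad m(v_E)>m(e_\delta).
\end{equation}

Flatness on the hexagons gives $v(ab)=c_a+c_b$ for suitable numbers $c_a$. If $a,b,d$ lie on the three axes, the cross-ratios of $Q_d$ and $Q_{-d}$ take on $v$ the value $\pm(c_a+c_{-a}-c_b-c_{-b})$. So $m(v)>0$ implies $m(v)\geq4$. Then \eqref{eq:m} can fail only if $\delta=ab$ lies in the face, and $v_E$ is flat on all the squares but $Q_{-a}$ and $Q_{-b}$.

In that case, by Lemma \ref{lem:affine}, we may normalize $v_E$ to vanish on $\Lambda_{i+1}$. By Lemma \ref{lem:octagon}, it is constant on each of the four flat squares, hence on the set of edges different from $-\delta$. So $v$ is constant on the ten edges different from $\pm\delta$. They form a connected graph containing a triangle, so the $c_a$ are all equal and $m(v)=0$. This proves \eqref{eq:m}.

Finally, sum over all the faces with this diagram. Every square pencil supported on $i$ is counted the same number of times, and $g$ permutes these pencils. Hence
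\[
\sum m(v_E)=\sum m(e_\gamma)=\sum m(e_\delta).
\]
Since $m(v_E)=m(e_\delta)$ when $m(v)=0$, \eqref{eq:m} forces $m(v)=0$ in every face.
\end{proof}

\subsection{The group $G_2$}

Let now $G$ be of type $G_2$, so that $\dim X=4$. We use the description of limit cycles by regular subdivisions \cite{KSZ}, \cite[\S1.2]{Kap}. The weight polygons of the components of a cycle $x\in X$ subdivide the dodecagon $\conv(W\rho)$. If $x$ is the limit of an arc of general points of $F$, they are the domains of linearity of the convex function
\[
\psi(\mu)=\tfrac1m\min\{\ord s\mid s\in R_{(m\rho,m\mu)}\},\qquad m\text{ sufficiently divisible}.
\]
The vertices of these polygons lie in $W\rho$, and their edges correspond to invariant curves. So the subdivision is given by noncrossing \emph{chords}. There are twelve \emph{short} chords, cutting off a quadrilateral, and twelve \emph{long} chords, cutting off a hexagon. Let $\Delta_c\subset X$ be the set of cycles whose subdivision contains the chord $c$.

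\begin{lemma}\label{lem:chords}
Each $\Delta_c$ has pure codimension one, and is a fiber of a morphism to a four-dimensional GIT quotient. The components of the sets $\Delta_c$ are the boundary divisors, and each of them lies in only one $\Delta_c$.
\end{lemma}

\begin{proof}
Take a short rational segment $[\mu_-,\mu_+]$ which crosses $c$ at its midpoint $\mu_0$ and meets no other chord. The spaces $R_{(m\rho,m\mu_\pm)}$ and $R_{(m\rho,m\mu_0)}$ generate line bundles $M_\pm$ and $M_0$ on $X$. Multiplication gives a map $M_+\otimes M_-\to M_0^{\otimes2}$, whose order along an arc is $m(\psi(\mu_+)+\psi(\mu_-)-2\psi(\mu_0))$. Its zero locus is thus $\Delta_c$.

The invariant curve $C_c$ corresponding to $c$ gives a closed semistable orbit for $(\rho,\mu_0)$. A cycle maps to the point $[C_c]$ of this GIT quotient exactly when it contains $C_c$. So $\Delta_c$ is the fiber over $[C_c]$.

For a prime divisor $E$ we have $\psi(w\rho)=v_E(w\omega_1)+v_E(w\omega_2)$. Hence $\psi$ and $v_E$ determine each other modulo affine functions. So $E$ is a boundary divisor if and only if it lies in some $\Delta_c$.

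It remains to show that the cycles with at least two chords depend on at most two parameters. If one side of a chord is a $2k$-gon, the points whose polygon lies on that side form a translated Schubert variety of dimension $k$. Its general point has the whole side as its polygon. Consider the cell containing the origin. The part of the cycle beyond one of its short chords has no parameters. The part beyond a long chord has at most one, and none if it is subdivided.

If the central cell has only short chords, there are at least two, and it has at most two parameters. If it has exactly one long chord, it has at most two parameters, and at most one if it also has a short chord. In both cases the total is at most two. Suppose that it has two long chords. If they are parallel, the central orbit lies in the intersection of two opposite Schubert varieties of codimension two. Otherwise they meet at a vertex, in the directions of two consecutive roots, and the orbit lies in a coordinate plane of the Bruhat chart at that vertex. Either way the central cell has no parameters, and the total is again at most two.
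\end{proof}

\begin{proposition}\label{prop:G2}
In type $G_2$, every $g\in\Aut(X)$ satisfies the hypotheses of Lemma \ref{lem:lift}.
\end{proposition}

\begin{proof}
We first check that $q(\xi,\xi')>0$ for nonzero movable classes. Making $\mu,\mu'$ dominant can only decrease $q$, so we may use \eqref{eq:pos}. Both $c'_1$ and $c'_2$ are positive, since otherwise $\mu'_k=\lambda'_k-2c'_k<0$ for some $k$. This settles the case $\mu\ne0$. If $\mu=0$, then $c_k>\lambda_k$ for both $k$, because $\omega_1=2\alpha_1+\alpha_2$ and $\omega_2=3\alpha_1+2\alpha_2$.

By Lemma \ref{lem:chords}, every boundary divisor is contracted to a point by a nonconstant morphism to a projective space. No other prime divisor has this property. Indeed, it would be disjoint from the pullback of a general hyperplane, and both degrees would be movable, contradicting Proposition \ref{prop:q}. So $g$ permutes the boundary divisors.

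The units on their complement are the Laurent monomials of degree zero in the $p_\gamma$. Two boundary divisors lie in the same $\Delta_c$ exactly when their orders on these units are positively proportional. Hence $g$ permutes the sets $\Delta_c$.

The short chords correspond to the vertices $\gamma\in\Lambda$, and for them $\Delta_c=D_\gamma$ by Lemma \ref{lem:val}. If two chords cross, their sets are disjoint. If $c$ does not cross the chord of $\gamma$, then $C_c\subset D_\gamma$ in $F$, so $D_\gamma$ meets the fiber $\Delta_c$ in $X$. A short chord crosses $8$ chords, and a long one crosses $12$. Thus the fundamental divisors are exactly the $\Delta_c$ which are disjoint from only $8$ others, and $g$ permutes them.

Number the short chords cyclically by $\Z/12$. Two of them cross when they differ by $\pm1$ or $\pm2$. In this graph, adjacent vertices have two common neighbors in the first case and one in the second. So $g$ preserves the partition by parity, which is the partition by types.
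\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The homomorphism $\Aut(\Phi)\to\Aut(X)$ is injective, because $\Aut(\Phi)$ acts faithfully on the set of fundamental divisors. For $n\geq3$ it is surjective by Propositions \ref{prop:intrinsic}, \ref{prop:types}, \ref{prop:fund} and Lemma \ref{lem:lift}. In type $G_2$ it is surjective by Proposition \ref{prop:G2}. In type $B_2$ the group $\Aut(X)$ is the Weyl group by \cite{BS}. This proves (1).

The dimension $\#\Phi^+-n$ of $X$ is $0,1,2,3,4$ in types $A_1,A_2,B_2,A_3,G_2$, respectively, and at least $6$ otherwise. For the remaining types, (1) gives the order of $\Aut(X)$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|}\hline
A_n&B_n,\ C_n,\ D_n\ (D_n\neq D_4)&D_4,\ F_4&E_6&E_7&E_8\\\hline
2(n+1)!&2^nn!&1152&103680&2903040&696729600\\\hline
\end{array}
\]
Together with the dimension, this determines $\Phi$, except that it does not distinguish $B_n$ from $C_n$ for $n\ge3$. The hexagonal pencils are supported on long nodes in type $B_n$, and on short nodes in type $C_n$. By Remark \ref{rem:tied}, the two quotients are not isomorphic. This proves (2). \qed

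\end{document}
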